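\documentclass[reprint,aps,pra,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Heralded creation of multimode photonic qudits with an asymptotically minimal number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, including the leading constant, how many photons are needed to herald an arbitrary state of $n$ photons in $m$ modes.
Let $d$ be the dimension of this qudit.
We show that every such state can be created exactly by linear optics and photon counting from $\sqrt d+O(nm\log d)$ single photons.
It can also be created from two-mode squeezed states by detecting $\sqrt{2d}+O(nm\log d)$ photons.
For $n\ge3$ and $m\ge4$ the correction terms are of lower order, and neither leading term can be reduced.
The best previous general construction uses about $nd/m$ photons.
As applications, we find that an arbitrary $n$-qubit state costs $2^{n/2}+O(n^2)$ photons and an arbitrary $n$-qubit gate costs $2^n+O(n^2)$ ancilla photons, again with optimal leading terms.
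The success probabilities are nonzero but are not optimized.
\end{abstract}

\maketitle

\section{Introduction}

Superpositions of $n$ photons in $m$ modes serve as photonic qudits, as probes for metrology, and as codewords against photon loss \cite{Chuang}.
They span a space of dimension
\begin{equation}
d=\binom{n+m-1}{n}.
\end{equation}
Most of them cannot be obtained from Fock states by an interferometer alone, so one resorts to heralding.
Every photon that must be supplied or detected for this purpose is a further occasion for loss, which makes the photon number a basic cost of a heralded scheme.

For $m=2$, Yoshikawa \emph{et al.}\ showed that $n$ detected photons from parametric down conversion suffice for any target \cite{Yoshikawa}.
Their scheme relies on factorizing a polynomial into linear terms, and they found that it generally fails for $m\ge3$.
For $n=2$, the required number of single photons is exactly $m$ \cite{Gliniasty}.
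A universal scheme for all $n$ and $m$ was given in Ref.~\cite{Fiurasek}.
The best general photon count known to us is that of Aralov \emph{et al.}\ \cite{Aralov}, who write the polynomial as a sum of powers and count photons in one ancilla mode.
This takes $n\lceil d/m\rceil$ photons for a generic target (apart from some exceptional $n,m$), and at most twice the generic number for any target.

Counting parameters, however, leaves room for far fewer photons, because a network with $N$ inputs has about $N^2$ adjustable entries.
Francalanci \emph{et al.}\ \cite{Francalanci} bounded the dimension of the reachable set in this way.
They conjectured that their bound is attained for $2<n\le m$, and proved it in cases with at most one detected photon.
Even this conjecture concerns only local reachability.
The question is thus whether nearly all entries of a large network can be put to use, and whether this gives \emph{every} state.

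Here we answer both parts affirmatively.
Let $N(n,m)$ be the smallest number of single photons that suffices to herald every target exactly with linear optics and photon counting.
Let $K(n,m)$ be the smallest number of detected photons that suffices when the input is a Gaussian state.
Only a nonzero success probability is required, and vacuum modes and vacuum detections are not counted.
We prove, for all $n,m\ge2$,
\begin{subequations}
\label{eq:main}
\begin{align}
\sqrt d-m/2&\le N\le\sqrt d+O(nm\log d),\\
\sqrt{2d}-m-2&\le K\le\sqrt{2d}+O(nm\log d),
\end{align}
\end{subequations}
with absolute implied constants.
It follows that $N/\sqrt d\to1$ and $K/\sqrt{2d}\to1$ as $d\to\infty$ in any manner with $n\ge3$ and $m\ge4$.
The upper bounds are the new part.

Square-root costs are known in other models, namely for multiplications in arithmetic circuits \cite{Lovett} and for $T$ gates in state preparation \cite{Low,Gosset}.
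Closest to our setting, Wei \emph{et al.}\ \cite{Wei} studied the optimal number of non-Gaussian gates for states and unitaries of encoded qubits, with lower bounds that allow postselection.
We therefore claim no priority for the order of growth in the qubit case.
A gate count, however, fixes a photon number only up to a constant factor.
To obtain the constants in Eq.~\eqref{eq:main}, we follow the strategy of Lupanov's circuit synthesis \cite{Lupanov} and combine one large table of data with a much smaller control circuit.
Our main step is an optical table that stores $L^2$ amplitudes with only $L+O(\log L)$ photons.

We proceed as follows.
Section~\ref{sec:rules} collects the rules of calculation.
Section~\ref{sec:qudit} reduces the creation of a qudit to the construction of a table.
Sections~\ref{sec:single} and \ref{sec:pdc} build the table from single photons and from down conversion, respectively.
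Section~\ref{sec:lower} gives the lower bounds, and Sec.~\ref{sec:examples} gives examples and applications.
Three-mode states and approximate creation are treated in the Appendices.

\section{Heralded Creation of a Polynomial}
\label{sec:rules}

We write creation operators as commuting variables and omit the vacuum ket.
A target is then a homogeneous polynomial $P(x)$ of degree $n$ in $x=(x_1,\dots,x_m)$, defined up to a nonzero factor.
Detecting exactly one photon in mode $y$ extracts the coefficient of $y$, which we denote by $[y]$.
An interferometer whose spare inputs are empty, and whose spare outputs are found empty, performs a linear substitution of the variables.
Any substitution of norm at most one is possible, since its matrix is a block of a unitary matrix \cite{VanMeter}.
All detectors are assumed ideal and number resolving.

Detections can be postponed to the end, and successive substitutions can be merged.
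A scheme with $N$ single photons and $N-n$ single-photon detections therefore yields
\begin{equation}
P(x)=[y_1\cdots y_{N-n}]\prod_{i=1}^N\bigl(\alpha_i(x)+\beta_i(y)\bigr),
\label{eq:fock}
\end{equation}
with linear forms $\alpha_i$ and $\beta_i$.
Scaling all forms by a small $\lambda$ only multiplies $P$ by $\lambda^N$.
Hence we may use arbitrary substitutions and ignore their norms.

Similarly, down conversion can produce any polynomial
\begin{equation}
P(x)=[y_1\cdots y_K]\exp\Bigl(\sum_{k=1}^m x_k\gamma_k(y)+Q(y)\Bigr),
\label{eq:gauss}
\end{equation}
where the $\gamma_k$ are linear forms and $Q$ is a quadratic form.
To see this, write $Q=\sum_jy_j\gamma'_j(y)$ and take $m+K$ two-mode squeezed states $\exp(q\,a_sa_i)$ with any $0<q<1$.
For the first $m$, the signal is the output $x_k$, and the idler is sent to $\lambda\gamma_k(y)/q$.
For the others, the signal is sent to $\lambda y_j$ and the idler to $\lambda\gamma_j'(y)/q$.
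This substitution is allowed for small $\lambda$ and gives $\lambda^KP$.
The scheme of Ref.~\cite{Yoshikawa} is the case $Q=0$, $K=n$.
A single photon in a mode $\ell$ equals $[y]e^{y\ell}$ with a new detector $y$, so it can be included in Eq.~\eqref{eq:gauss} at the price of one more detection.

We also need a heralded controlled-phase gate of the familiar kind \cite{KLM,Knill}.
Let two modes $u,v$ contain at most two photons, let $g$ be a linear form in $u,v$, and let $\varphi_u,\varphi_v\in\mathbb C$.
Substitute
\begin{equation}
u\to u+\varphi_u(y-g),\qquad v\to v+\varphi_v(y-g),
\end{equation}
add an ancilla photon in the mode $y+g$, and apply $[y]$.
We have $[y](y-g)^j(y+g)=1,0,-g^2$ for $j=0,1,2$.
Thus constant and linear terms are unchanged, while a quadratic form $F$ becomes $F-F(\varphi_u,\varphi_v)g^2$.
Doing this first with $\varphi=(1,1)$, $g=\kappa(u+v)$ and then with $\varphi=(1,-1)$, $g=\kappa(u-v)$ gives
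\begin{equation}
1\to1,\quad u\to u,\quad v\to v,\quad uv\to c\,uv,
\label{eq:gate}
\end{equation}
where $c=1-4\kappa^2$ is an arbitrary complex number.
The gate uses two ancilla photons and two detections.

\section{Heralded Creation of an Arbitrary Qudit}
\label{sec:qudit}

Take $s$ \emph{address} photons in the dual-rail states $e_{b0}+e_{b1}$, $b=0,\dots,s-1$, and $n$ \emph{data} photons in the states $\sum_{k=1}^mx_{lk}$, $l=1,\dots,n$.
As in phase estimation \cite{Kitaev}, apply the gate \eqref{eq:gate} with $c=z_k^{2^b}$ to every pair $(x_{lk},e_{b1})$.
The phases $z_k$ are chosen below.
After merging the data modes by $x_{lk}\to x_k$, the state is
\begin{equation}
\sum_{r=0}^{2^s-1}\Bigl(\prod_be_{br_b}\Bigr)\Bigl(\sum_kz_k^rx_k\Bigr)^n,
\label{eq:address}
\end{equation}
where $r_b$ are the binary digits of $r$.
This step uses $n+s+2nms$ photons and $2nms$ detections.

By a \emph{table} we mean a circuit that absorbs the address photons and gives its heralding pattern with an amplitude $T_r$ for the address $r$.
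Writing $T(\zeta)=\sum_rT_r\zeta^r$ and using multi-index notation, the heralded output is
\begin{equation}
P(x)=\sum_{|\mu|=n}\frac{n!}{\mu!}\,T(z^\mu)\,x^\mu.
\label{eq:output}
\end{equation}
Suppose the $T_r$ are polynomials in some adjustable parameters $A$, with two properties:
\begin{enumerate}
\item[(i)] all $T_r$ vanish at $A=0$;
\item[(ii)] the linear part of $A\mapsto(T_r)_r$ has integer coefficients and rank at least $d$.
\end{enumerate}
We now show that every target is then created exactly.

We use a Kronecker substitution, as in sparse interpolation \cite{BenOr}.
Set $z_k=Z^{(n+1)^{k-1}}$ with the phase $Z=\exp(\sqrt{-1})$, which is a transcendental number.
Then $z^\mu=Z^E$, where $E=\sum_k\mu_k(n+1)^{k-1}$.
These exponents are distinct positive integers, which we order as $E_1<\dots<E_d$.
By (ii) and Gaussian elimination, the image of the linear part contains monic rational polynomials $W_1(\zeta),\dots,W_d(\zeta)$ of degrees $\rho_1<\dots<\rho_d$.
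Consider
\begin{equation}
\det\bigl[W_a(Z^{E_b})\bigr]_{a,b=1}^d
\end{equation}
as a polynomial in $Z$.
A permutation $\pi$ contributes a term of degree $\sum_a\rho_aE_{\pi(a)}$.
By the rearrangement inequality, the identity alone attains the largest degree.
The determinant is therefore a nonzero rational polynomial, and it cannot vanish at our $Z$.

Consequently, the map $\Phi:A\mapsto P$ given by Eq.~\eqref{eq:output} has a surjective derivative at $A=0$.
Let $\Lambda$ be a right inverse of this derivative.
By (i),
\begin{equation}
\Phi(\Lambda X)=X+R(X),
\end{equation}
where the polynomial map $R$ has no constant or linear terms.
For sufficiently small $\eta>0$ and every normalized target $P$, the map $X\mapsto\eta P-R(X)$ is a contraction of the ball $\|X\|\le2\eta$ into itself.
Its fixed point, which can be found by iteration, satisfies
\begin{equation}
\Phi(\Lambda X)=\eta P.
\label{eq:exact}
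\end{equation}
Thus the target is heralded with unit fidelity.
Property (i) is what turns a local statement into a global one: a neighborhood of the zero vector contains a multiple of every state.
Since $A$ stays bounded, the success probability also has a positive lower bound independent of the target.

\section{Heralded Creation from Single Photons}
\label{sec:single}

Let $L=\lceil\sqrt d\rceil$, $t=\lceil\log_2L\rceil$, and $s=2t$.
Split the address into two halves $\bar r$ and $r$ of $t$ bits each, with rails $\bar e_{b0},\bar e_{b1}$ and $e_{b0},e_{b1}$.
We identify a bit string with the set of positions where it equals one.
For each label $h=0,\dots,L-1$, let $U_h$ be the set that corresponds to the binary expansion of $h$.

The table has $L+2t+1$ detectors, each of which must register one photon.
They are $y_0,\dots,y_{L-1}$, two detectors $\bar p_b,p_b$ for each $b=0,\dots,t-1$, and one more detector $f$.
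Put $\sigma=\sum_jy_j+\sum_bp_b$.
We inject $L$ \emph{main} photons and one \emph{filter} photon in the modes
\begin{subequations}
\begin{align}
&\sigma+f+\sum_{b\in U_i}\bar p_b+\sum_jA_{ij}y_j\quad(0\le i<L),\\
&\sigma-Lf,
\end{align}
\end{subequations}
and we route the address photons as
\begin{subequations}
\begin{align}
\bar e_{b0}&\to\bar p_b,&\bar e_{b1}&\to\sigma+f,\\
e_{b0}&\to p_b,&e_{b1}&\to\sum_{j:\,b\in U_j}y_j.
\label{eq:route}
\end{align}
\end{subequations}

First let $A=0$, and fix an address.
If $\bar r_b=0$, the detector $\bar p_b$ is filled by its own address photon.
If $\bar r_b=1$, it must be filled by a main photon, and the address photon replaces that main photon in the mode $\sigma+f$.
In every contributing term, exactly $L$ photons are therefore left in the mode $\sigma+f$.
The other $t$ address photons fill $t$ of the $L+t$ detectors in $\sigma$, leaving $L$ of them.
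Now, if $Y$ is a product of $M$ distinct variables occurring in $\sigma$, then
\begin{equation}
[fY]\,(\sigma+f)^M(\sigma-Lf)=M!\,(M-L).
\label{eq:filter}
\end{equation}
This vanishes for $M=L$, which proves (i).
The cancellation is the one used in Fock-state filtering \cite{Sanaka}.

In the term linear in $A_{ij}$, main photon $i$ goes to detector $y_j$, and both drop out of the above count.
Equation~\eqref{eq:filter} then applies with $M=L-1$.
For a set $S$ of labels, let $\nu_r(S)$ be the number of ways to assign distinct labels $h\notin S$ to the bits $b\in r$ such that $b\in U_h$.
We obtain
\begin{equation}
T_{\bar rr}=-(L-1)!\sum_{i,j}A_{ij}\,\nu_{\bar r}(\{i\})\,\nu_r(\{j\})+O(A^2).
\label{eq:table1}
\end{equation}

\subsection*{Independence of the stored amplitudes}

The rank is determined by the following fact, which holds for arbitrary sets $U_h$.
\emph{If the unions $U_S=\bigcup_{h\in S}U_h$ are distinct for all $S$ in some family, then the corresponding vectors $(\nu_r(S))_r$ are linearly independent.}

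To prove it, introduce commuting variables $\tau_b$ with $\tau_b^2=0$, and put $\tau^r=\prod_{b\in r}\tau_b$ and $w_h=\sum_{b\in U_h}\tau_b$.
By the definition of $\nu_r$,
\begin{equation}
\sum_r\nu_r(S)\tau^r=\prod_{h\notin S}(1+w_h)=G\prod_{h\in S}(1+w_h)^{-1}.
\end{equation}
The factor $G=\prod_h(1+w_h)$ is invertible and independent of $S$, so it can be dropped.
Furthermore,
\begin{equation}
(1+w_h)^{-1}=\sum_{I\subseteq U_h}(-1)^{|I|}|I|!\,\tau^I.
\end{equation}
All contributions to the coefficient of $\tau^r$ in $\prod_{h\in S}(1+w_h)^{-1}$ have the sign $(-1)^{|r|}$.
This coefficient is therefore nonzero precisely when $r\subseteq U_S$.
In a nontrivial linear combination, choose a participating $S$ whose $U_S$ is maximal under inclusion.
No other participant contains the monomial $\tau^{U_S}$, so the combination is not zero.

Applied to the singletons, this shows that the $L$ vectors $(\nu_r(\{j\}))_r$ are independent.
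So are their $L^2$ tensor products in Eq.~\eqref{eq:table1}.
The rank is $L^2\ge d$, which proves (ii).
Adding the $L+1$ photons of the table to those of Eq.~\eqref{eq:address}, we arrive at
\begin{equation}
N(n,m)\le\lceil\sqrt d\rceil+n+1+2(2nm+1)\lceil\log_2\sqrt d\rceil.
\label{eq:upperN}
\end{equation}

\section{Heralded Creation from Parametric Down Conversion}
\label{sec:pdc}

Heralding each photon of the previous scheme would require about $2\sqrt d$ detections.
We can do better by storing one amplitude in every pair of detectors.

Let $L$ now be the smallest even number with $L(L-1)/2\ge d$, so that $L\le\sqrt{2d}+3$.
Set $t=\lceil\log_2L\rceil$ and $s=4t$.
We need $L$ subsets $U_h$ of the $s$ bit positions for which all unions $U_i\cup U_j$, $i<j$, are distinct.
A standard construction \cite{Lindstrom,Frankl} is the following.
Identify the labels with distinct elements of the field with $2^t$ elements, and write $(h,h^3)$ as a string of $2t$ bits.
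Let $U_h$ be this string followed by its bitwise complement.
The union $U_i\cup U_j$ reveals where the two strings differ, and hence determines $i+j\ne0$ and
\begin{equation}
i^3+j^3=(i+j)^3+ij\,(i+j).
\end{equation}
It thus determines the sum and the product of $i$ and $j$, and therefore the pair $\{i,j\}$.

The table has $L+s+2$ detectors, namely $y_h$, $p_b$, $f$, and $f'$.
With $\sigma=\sum_hy_h+\sum_bp_b$, we feed them with
\begin{equation}
\exp\Bigl(\frac{\sigma^2}2+\sigma(f+f')-Lff'+\sum_{i<j}A_{ij}y_iy_j\Bigr).
\end{equation}
All $s$ address photons are routed as in Eq.~\eqref{eq:route}.
The detections at $f$ and $f'$ produce the factor $\sigma^2-L$.
For a product $Y$ of $2M$ distinct variables occurring in $\sigma$,
\begin{equation}
[Y]\,(\sigma^2-L)\,e^{\sigma^2/2}=(2M-1)!!\,(2M-L).
\end{equation}
The address photons fill $s$ of the $L+s$ detectors in $\sigma$.
At $A=0$ we thus have $2M=L$, and the amplitude vanishes.
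In the term linear in $A_{ij}$, the detectors $y_i$ and $y_j$ are filled as well, and $2M=L-2$.
Therefore
\begin{equation}
T_r=-2(L-3)!!\sum_{i<j}A_{ij}\,\nu_r(\{i,j\})+O(A^2).
\end{equation}
By the independence shown in Sec.~\ref{sec:single}, the rank is $L(L-1)/2\ge d$.
Both (i) and (ii) hold.

Each of the $n+s+2nms$ single photons in Sec.~\ref{sec:qudit} is heralded by one detection, and the gates need another $2nms$ detections.
Every term in the resulting exponent contains a detector variable, so the whole scheme has the form \eqref{eq:gauss}.
Including the table, we find
\begin{equation}
K(n,m)\le\sqrt{2d}+n+5+8(2nm+1)\,t,
\label{eq:upperK}
\end{equation}
where $t\le\lceil\log_2(\sqrt{2d}+3)\rceil$.
As in Ref.~\cite{Yoshikawa}, the $m$ output beams come directly from $m$ down converters, and only the heralding network depends on the target.

\section{Possibility of Further Reductions}
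\label{sec:lower}

We now show that the leading terms cannot be lowered.
The argument is a parameter count, as in Refs.~\cite{Francalanci,Su}.

If a scheme heralds a pure state, it heralds the same state for almost every complete measurement record compatible with success.
We may therefore measure all discarded modes and fix one record, which also turns any feed-forward into a fixed circuit.
A detection of $j$ photons in one mode is equivalent to $j$ single-photon detections, since
\begin{equation}
j!\,[y^j]F(y)=[y_1\cdots y_j]F(y_1+\dots+y_j).
\end{equation}

Every scheme with $N$ photons thus has the form \eqref{eq:fock}, which contains $N(N-n+m)$ complex parameters.
The image of a polynomial map with fewer than $d$ parameters lies in a proper algebraic subset of $\mathbb C^d$.
The same holds for the finite union over smaller photon numbers.
Universality therefore requires $N(N-n+m)\ge d$, and hence
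\begin{equation}
N(n,m)\ge\sqrt d+(n-m)/2.
\label{eq:lowerN}
\end{equation}
If all heralding photons are counted in one ancilla mode, as in Ref.~\cite{Aralov}, only $N(m+1)$ parameters remain.
No optimization of such a scheme can go below $d/(m+1)$ photons.

For Gaussian inputs, displacements included, we may decompose mixed states into pure Gaussian states and measure discarded modes by heterodyning.
The output is then $c\,[y_1\cdots y_K]e^{\Omega(x,y)}$, where $\Omega$ has degree at most two and no constant term.
Its $n$-photon amplitudes are polynomials in $\binom{K+m+2}{2}$ parameters, including $c$.
This number must be at least $d$, which gives
\begin{equation}
K(n,m)>\sqrt{2d}-m-3/2.
\label{eq:lowerK}
\end{equation}
Proper algebraic subsets are closed and have measure zero.
Below these bounds, almost every target therefore cannot even be approached with fidelity tending to one.

Equations~\eqref{eq:upperN} and \eqref{eq:upperK}, together with \eqref{eq:lowerN} and \eqref{eq:lowerK}, prove Eq.~\eqref{eq:main}.
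To estimate the corrections, let $a\le b$ be the numbers $n$ and $m-1$ in increasing order, so that $d=\binom{a+b}{a}$ and $nm\le2ab$.
If $3\le a\le6$, then $d\ge b^3/6$ and $nm\le12b$.
If $a>6$, then $d\ge b^6/720$ and $nm\le2b^2$.
In both cases $nm=O(d^{1/3})$.
Uniformly for $n\ge3$ and $m\ge4$, we conclude that
\begin{subequations}
\begin{align}
N(n,m)&=\sqrt d+O(d^{1/3}\log d),\\
K(n,m)&=\sqrt{2d}+O(d^{1/3}\log d).
\end{align}
\end{subequations}

In the remaining cases, $N(n,2)=n$ by factorization \cite{Yoshikawa}, $N(2,m)=m$ \cite{Gliniasty}, and $N(n,3)=\Theta(n)$ by Appendix~\ref{app:three}.
Hence $N(n,m)=\Theta(n+\sqrt d)$ for all $n,m\ge2$.

\section{Examples and Applications}
\label{sec:examples}

\subsection{Photon numbers}

For three photons in $m$ modes, the leading cost falls from $m^2/2$ in Ref.~\cite{Aralov} to $m^{3/2}/\sqrt6$.
Table~\ref{tab} evaluates the formulas for $n=m$.
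For small qudits the control gates dominate, and our scheme brings no gain.
For $n=m=10$ it already beats every universal scheme with one heralding mode.
For $n=m=20$ it is within $12\%$ of the lower bound.

\begin{table}[b]
\caption{Numbers of single photons for $n=m$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrr}
&$n=6$&$n=10$&$n=20$\\ \hline
Ref.~\cite{Aralov}, generic target&462&92\,380&$6.9\times10^{10}$\\
One-mode limit $d/(m+1)$&66&8398&$3.3\times10^{9}$\\
This work, Eq.~\eqref{eq:upperN}&759&3933&292\,992\\
Lower bound, Eq.~\eqref{eq:lowerN}&22&304&262\,533
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{States with up to $n$ photons}

A state with at most $n$ photons in $m$ modes is obtained from an $n$-photon polynomial in $m+1$ variables by setting $x_{m+1}=1$ \cite{Yoshikawa,Aralov}.
In Eq.~\eqref{eq:gauss}, this replaces one down converter by the coherent state $e^{\gamma_{m+1}(y)}$.
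The argument for Eq.~\eqref{eq:lowerK} applies to the amplitudes with up to $n$ photons.
The optimal number of detections is therefore again $\sqrt{2d}+O(nm\log d)$, now with $d=\binom{n+m}{n}$.

\subsection{Multiqubit states and gates}

For $n$ dual-rail qubits, take $m=2$ in Sec.~\ref{sec:qudit} and leave the data photons unmerged.
Use the phase $z_{lk}=Z^{k2^{l-1}}$ for the rail $x_{lk}$, $k=1,2$.
The amplitude of $\prod_lx_{lk_l}$ is then $T(Z^E)$ with $E=\sum_lk_l2^{l-1}$.
These exponents are distinct and positive, so the proof goes through with $d=2^n$.
Every $n$-qubit state can be heralded from $2^{n/2}+O(n^2)$ single photons, or from down conversion with $2^{(n+1)/2}+O(n^2)$ detections.
Section~\ref{sec:lower}, applied to $2n$ output modes, shows that both leading terms are optimal.

To implement an $n$-qubit unitary $V$, create the $2n$-qubit state $\sum_j|j\rangle V|j\rangle$ and teleport the input through it \cite{Gottesman}.
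A Bell projection of two qubits with rails $u_0,u_1$ and $v_0,v_1$ needs no ancilla photon.
Indeed, the substitution $u_0,v_1\to y$ and $u_1,v_0\to y'$, followed by $[yy']$, maps $u_av_b$ to $\delta_{ab}$.
Thus $2^n+O(n^2)$ ancilla photons suffice.

Conversely, a gate with $N$ ancilla photons involves $N$ detected photons and is specified by a matrix of size $(N+2n)\times(N+2n)$.
The $4^n$ matrix elements of the gate are polynomials in its entries.
No nonzero complex polynomial vanishes on all unitary matrices, so universality requires $N\ge2^n-2n$.

\section{Conclusion}

We have shown that the photon cost of an arbitrary multimode qudit is asymptotically $\sqrt d$ single photons, or $\sqrt{2d}$ detections on a Gaussian state.
The constructions are exact and reach every target.
To leading order, nearly every entry of the heralding network can therefore be used to set an independent amplitude.

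These results concern photon numbers rather than rates.
The success probability involves the small factors $\lambda$ and $\eta$ and many heralded gates, and we expect it to be far too small for an experiment in the present form.
The trade-off between photon number and success probability remains open, as do the exact values of $N$ and $K$ for small qudits.

\appendix

\section{Three-mode states}
\label{app:three}

For $m=3$, Eq.~\eqref{eq:upperN} gives $O(n\log n)$ photons.
The logarithm can be removed as follows.
Use the table of Sec.~\ref{sec:single} with $t=\lceil\log_2(n+1)\rceil$ and $L=2^t\le2n$.
Its linear part has rank $L^2$, which equals the number of addresses.
By the argument leading to Eq.~\eqref{eq:exact}, any array $T_{\bar rr}$ can be realized up to a factor.

For each bit $\bar r_b$, take $2^b$ data photons, each in a separate copy of the state $x_1+x_3$.
For each of them, apply the gate \eqref{eq:gate} with $c=0$ to the pairs $(x_1,\bar e_{b0})$ and $(x_3,\bar e_{b1})$.
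All $2^b$ photons are then in $x_1$ if $\bar r_b=1$, and in $x_3$ otherwise.
Do the same for the bits $r_b$, with $x_2$ in place of $x_1$.
After merging the copies and absorbing the address, the state is
\begin{equation}
\sum_{\bar r,r=0}^{L-1}T_{\bar rr}\,x_1^{\bar r}x_2^{r}x_3^{n+J-\bar r-r},
\end{equation}
where $J=2L-2-n$.
Substituting $x_3\to x_3+y$ and detecting $J$ photons in $y$ leaves
\begin{equation}
\sum_{\bar r+r\le n}\binom{n+J-\bar r-r}{J}T_{\bar rr}\,x_1^{\bar r}x_2^{r}x_3^{n-\bar r-r},
\end{equation}
which is an arbitrary target.
There are $2(L-1)$ data photons with four ancillas each, $2t$ address photons, and $L+1$ table photons.
Hence $n\le N(n,3)\le22n+2t$.

\section{Approximate states}

Accepting a fixed infidelity $\epsilon<1/2$ saves at most a factor of order $\sqrt{\log d}$.
Suppose that every target can be heralded from a Gaussian state with fidelity above $1-\epsilon$ and at most $K$ detected photons.
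Put $v=(K+m+2)(K+m+1)$.
We show that $v\ge C_\epsilon\,d/\log d$ for large $d$, with a constant $C_\epsilon>0$.
We may assume $v\le d$.

Consider the $2^d$ targets with Fock amplitudes $\chi_\mu/\sqrt d$, where $\chi_\mu=\pm1$.
For each of them, some pure branch of the scheme, suitably rescaled, has amplitudes $\phi_\mu$ with
\begin{equation}
\sum_{|\mu|=n}\bigl|\phi_\mu-\chi_\mu/\sqrt d\bigr|^2<\epsilon.
\end{equation}
By Sec.~\ref{sec:lower}, for each of the $K+1$ possible numbers of detections, the $\mathrm{Re}\,\phi_\mu$ are nonzero real polynomials in at most $v$ real variables.
Their degree is at most $K+n+1\le2d$.
After a small change of the variables, none of them vanishes, and their signs differ from $\chi$ in fewer than $\epsilon d$ places.

Warren's theorem \cite{Warren} states that $d$ real polynomials of degree at most $\delta$ in $v\le d$ variables take at most $(4e\delta d/v)^v$ sign patterns without zeros.
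Each pattern serves at most $2^{H(\epsilon)d}$ targets, where $H$ is the binary entropy.
Therefore
\begin{equation}
(K+1)\,(8ed^2)^v\ge2^{[1-H(\epsilon)]d},
\end{equation}
which proves the claim and gives $K\ge\sqrt{C_\epsilon d/\log d}-m-2$.
Schemes with $N$ single photons are covered by taking $K=2N-n$.

\end{document}
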